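\documentclass[aps,prl,reprint,twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,braket}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{Quantized bubble nucleation at every order:\\
Exact amplitudes and a proof of the Landau-Zener law}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An Ising chain ramped across its first order quantum phase transition leaves the false vacuum in steps, creating bubbles of $n$ spins at the $n$-th resonance. The Landau-Zener theory of these steps rests on a few-level truncation, and its amplitudes have been computed for $n\le4$. We obtain the amplitude for every $n$ in closed form, $c_n=4(n/2)^{2n}/(n!)^2$. For a weak transverse field we then prove the Landau-Zener law for the full Hamiltonian, with a relative error bound that is uniform in the length of the chain. For $n\ge3$ the law holds for ramps parametrically slower than those at which bubble hopping was expected to destroy it. We also prove that the survival probability of the false vacuum in a finite ring has the Landau-Zener form at every resonance, at low and high bubble density alike.
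\end{abstract}

\maketitle

\textbf{Introduction.--}
The decay of a false vacuum by bubble nucleation~\cite{Coleman,Voloshin} is a basic example of many-body tunneling. The quantum Ising chain has become its standard lattice model~\cite{Rutkevich,Lagnese,Maertens,Johansen}, and nucleation is now observed with quantum annealers, trapped ions and Rydberg atoms~\cite{Vodeb,Luo,Chao}.

On a lattice the size of a bubble is an integer. Sinha, Chanda and Dziarmaga~\cite{Sinha} found that a ramp of the longitudinal field, $h_z=t/\tau_Q$, creates $n$-spin bubbles near $h_z=2/n$, with an amplitude $c_nh_x^n$ in a weak transverse field $h_x$. Treating each position of the bubble as a two-level Landau-Zener (LZ) system, they predicted the bubble density
\begin{equation}
x_n=\frac{\pi}{n}\,c_n^2\,\tau_Qh_x^{2n},
\label{xn}
\end{equation}
and tested it numerically for $n\le3$. The picture has since been applied to annealer experiments~\cite{Vodeb}, string breaking~\cite{Surace,Konar} and spinodal criticality~\cite{Zhang}.

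Several parts of this theory have remained open. The coefficients were computed one order at a time, up to $c_3$ in Ref.~\cite{Sinha} and $c_4$ in Ref.~\cite{Konar}. The truncation has no error estimate, and it was argued to fail through bubble hopping once $\tau_Qh_x^4\gtrsim1$. Beyond low density, the survival probability was found for a projected model at $n=1$~\cite{Sinha}. The rigorous results on metastability that we know of~\cite{YinLucas,YinSuraceLucas} show that the decay is slow, but they do not determine how much decay takes place.

In this letter we address these points for the untruncated chain. We compute all $c_n$, prove Eq.~\eqref{xn} uniformly in the system size and beyond the hopping criterion, and obtain the survival probability for every $n$. Full proofs are given in the supplementary material.

\textbf{Model.--}
We consider a ring of $N$ spins,
\begin{equation}
H=-\sum_{j=1}^N\left[\sigma^z_j\sigma^z_{j+1}+h_x\sigma^x_j+h_z\sigma^z_j\right].
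\end{equation}
Let $\ket0=\ket{\downarrow\dots\downarrow}$. Let $M$ count the up spins, and let $B$ be half the number of kinks, i.e., the number of bubbles. Up to a constant,
\begin{equation}
H=E-h_x\sum_j\sigma_j^x,\qquad E=4B-2h_zM .
\end{equation}
The observables are the kink density $\Gamma=2\av B/N$, the magnetization $m_z=-1+2\av M/N$, and the density of $n$-bubbles,
\begin{equation}
\lambda_n=\av{T_j^\dagger T_j},\qquad
T_j=P^\downarrow_j\,\sigma^-_{j+1}\cdots\sigma^-_{j+n}\,P^\downarrow_{j+n+1},
\end{equation}
where $P^\downarrow$ projects onto a down spin.

\textbf{Linear ramp and resonances.--}
Fix $n\ge1$. The system starts in the ground state at some $h_z^{\rm in}<0$. The longitudinal field is a fixed smooth nondecreasing function of $t/\tau_Q$. It is constant at first, equals $t/\tau_Q$ for $t\ge0$, and ends at
\begin{equation}
2/n<h_z^{\rm fin}<2/(n-1).
\end{equation}
After the resonance at $2/n$ has been passed, $h_x$ is switched off for readout by a fixed smooth function of $t/\tau_Q$ that vanishes near the final time. These two smoothings are our changes to the ramp of Ref.~\cite{Sinha}. The first avoids spin flips caused by an abrupt start. The second removes virtual flips from the final state.

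In the derivations we write $\ep=h_x$, $\tau=\tau_Q$ and $h=h_z$. Throughout, $\ep$ is small, $N$ exceeds a constant $N_0$, and
\begin{equation}
\ep^{-\alpha}\le\tau\le C\ep^{-2n},
\label{standing}
\end{equation}
where $\alpha>0$ is arbitrary but fixed. Constants, including those in $O(\cdot)$, may depend on $n$, $\alpha$ and the shape of the ramp. They never depend on $N$, $\ep$ or $\tau$.

An operator has \emph{type} $(b,m)$ if it changes $B$ by $b$ and $M$ by $m$. Such an operator is resonant at $h=2b/m$. It has \emph{strength} $v$ if it is the sum of the translates of an operator with bounded range and norm $O(v)$. One change of frame removes the nonresonant processes along the entire ramp.

\begin{lemma}\label{nf}
There are a constant $\delta>0$ and an anti-Hermitian $S(t)$ of strength $\ep$, vanishing at the final time, such that the dressed state $\psi'=e^S\psi$ has the following properties.

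(a) For $t\le\delta\tau$, $\av M/N=O(\ep^{8n})$.

(b) For $t\ge\delta\tau$ it evolves, up to a phase, with
\begin{equation}
H'=E+D+G+G^\dagger+Y+R.
\label{Heff}
\end{equation}
Here $D$ has type $(0,0)$ and strength $\ep^2$, and $D\ket0=0$. The operator $G$ vanishes outside the disjoint zones $J_m=\{|h-2/m|\le\delta\}$, $n\le m\le2n$. In $J_m$, $G^\dagger$ has type $(1,m)$ and strength $\ep^m$. The operator $Y$ collects all other types and has strength $\ep^{2n+1}$. The remainder $R$ has strength $\ep^{20n}$, with exponentially decaying tails in place of bounded range. Each time derivative of $D$ or $G$ gives a factor $1/\tau$.
\end{lemma}

The construction adapts local Schrieffer-Wolff transformations~\cite{Lin,Abanin} and many-body adiabatic expansions~\cite{Bachmann,Teufel}.

There is only one translation invariant state with $(B,M)=(1,m)$, which we call $\ket{1}$. In $J_m$ we may therefore define $\Delta$ and $g$ by
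\begin{equation}
(E+D)\ket{1}=\Delta\ket{1},\qquad G^\dagger\ket0=-\sqrt N\,g\ket{1}.
\label{Dg}
\end{equation}
The detuning $\Delta=4-2mh+O(\ep^2)$ vanishes at a single time $t_m=\tau h_m$, where $h_m=2/m+O(\ep^2)$.

\textbf{Tunneling amplitude at every order.--}
We now show that in $J_n$
\begin{equation}
g=\ep^n\left[c_n+O\!\left(|h-2/n|+\ep^2+1/\tau\right)\right],
\label{gn}
\end{equation}
with
\begin{equation}
c_n=\frac{4\,(n/2)^{2n}}{(n!)^2}.
\label{cn}
\end{equation}
The first values are $1$, $1$, $81/64$, $16/9$ and $(625/384)^2$. The first four agree with Refs.~\cite{Sinha,Konar}.

By construction $g$ is a polynomial in $\ep$ and $1/\tau$ with coefficients smooth in $h$, containing only the powers $\ep^n,\ep^{n+2},\dots$. It is thus enough to set $h=2/n$ and $1/\tau=0$. As a power series in $\ep$, the vector $\Omega=e^{-S}\ket0$ obeys
\begin{equation}
H\Omega=e_0\Omega+G^\dagger\ket0+O(\ep^{n+1}),\qquad e_0=O(\ep^2).
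\end{equation}
Its component on the configuration with up spins on the set $X$ starts as $\ep^{|X|}w(X)$, with $w(\emptyset)=1$. Comparing terms of order $\ep^{|X|}$ gives
\begin{equation}
E(X)\,w(X)=\sum_{j\in X}w(X\setminus j),\qquad 0<|X|<n .
\end{equation}
For an interval $X$ of length $n$ we have $E(X)=0$, and the same comparison gives $c_n=\sum_{j\in X}w(X\setminus j)$.

For $0<|X|<n$ the energy $E(X)$ is positive and additive over bubbles. By induction, $w(X)$ is then the product of the weights of its bubbles. With $w_k$ the weight of a $k$-bubble and $w_0=1$,
\begin{equation}
\sum_{j=0}^{k-1}w_jw_{k-1-j}=
\begin{cases}4(1-k/n)\,w_k,&0<k<n,\\ c_n,&k=n.\end{cases}
\end{equation}
The terms with $0<j<k-1$ describe the merger of two smaller bubbles. For $w(y)=\sum_{k<n}w_ky^k$ these relations form a Riccati equation,
\begin{equation}
4(w-1)-\frac4n\,yw'-yw^2=-c_ny^n+O(y^{n+1}).
\end{equation}
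Substitute $w=(4/n)U'/U$, with $U=\sum_kU_ky^k$ and $U_0=1$. The left side becomes
\begin{equation}
\frac{16}{n^2U}\sum_{k\ge0}\Big[(k+1)(n-k)U_{k+1}-\frac{n^2}{4}U_k\Big]y^k .
\end{equation}
The brackets with $k<n$ must vanish, so $U_n=(n^2/4)^n/(n!)^2$. The bracket with $k=n$ gives $c_n=4U_n$, which is Eq.~\eqref{cn}.

\textbf{Landau-Zener law in the thermodynamic limit.--}
Define $x_n$ by Eqs.~\eqref{xn} and \eqref{cn}, and put
\begin{align}
\theta&=\tau_Qh_x^{n+2}\ln(2+\tau_Qh_x^4),\\
\eta&=h_x+\tau_Q^{-1/10}+\sqrt{x_n+\theta}.
\end{align}

\begin{theorem}\label{main}
For sufficiently small $\eta$, the following hold uniformly in $N\ge N_0$.

(i) At the end of the ramp,
\begin{equation}
\Gamma=2x_n[1+O(\eta)],\quad 1+m_z=2nx_n[1+O(\eta)].
\end{equation}

(ii) Let $u=\sqrt{n\tau_Q}\,(h_z-h_n)$. At all times with $u\le1/\eta$,
\begin{equation}
\frac{\lambda_n}{x_n}=F(u)+O(\eta),\quad
F(u)=\frac1\pi\Big|\int_{-\infty}^ue^{iy^2}dy\Big|^2 .
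\end{equation}

(iii) At the end of the ramp,
\begin{equation}
\lambda_n=x_n\left[1+O\!\left(\eta+\tau_Qh_x^2\sqrt{x_n}\right)\right].
\end{equation}
\end{theorem}

Since $F(1/\eta)=1+O(\eta)$, part (ii) covers the whole step and shows that the bubbles are born with size $n$. Neighboring bubbles can later exchange spins~\cite{Vodeb}. This preserves $\Gamma$ and $m_z$ but not the individual sizes, which is why (iii) carries an extra error term.

The proof follows two densities in the dressed state, $\rho\simeq\av M/N$ and $z=\av G/N$. Up to smaller terms they obey
\begin{equation}
\dot\rho=-2n\im z,\qquad i\dot z=\Delta z+\Lambda+O(\ep^{n+2}\rho),
\label{sketch}
\end{equation}
with $\Lambda=\av{[G,G^\dagger]}/N=|g|^2+O(\ep^{2n}\rho)$. The equations close because a local operator that annihilates $\ket0$ from both sides has expectation $O(\rho)$ in \emph{any} translation invariant state. No factorization of correlations is assumed. Moreover $\Lambda$ is real, so away from resonance it does not feed $\dot\rho$. Near resonance Eq.~\eqref{sketch} describes a driven oscillator, whose solution is the Fresnel integral in $F$.

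\textbf{The role of hopping.--}
Reference~\cite{Sinha} requires both $x_n\ll1$ and $\tau_Qh_x^4\ll1$. For $n=1,2$, Theorem~\ref{main} needs no upper limit on $\tau_Q$ other than $x_n\ll1$. For $n\ge3$ it extends, up to a logarithm, to
\begin{equation}
\tau_Q\ll h_x^{-(n+2)} .
\end{equation}
This exceeds the hopping criterion by a factor $h_x^{-(n-2)}$. In particular, for $n\ge3$ and $h_x\to0$ the height of the step has no crossover at $\tau_Qh_x^4\sim1$.

In the proof, the motion of a single bubble enters only through $\Delta$, because bubbles are created at zero momentum. In addition, the second order hopping assumed in Ref.~\cite{Sinha} cancels for $n\ge2$, as is known from Refs.~\cite{Lerose,Vodeb}. We will need this immobility at all orders: an isolated $m$-bubble does not move below order $h_x^{2m}$ (Lemma~\ref{hop}).

\textbf{Arbitrary density.--}
The survival probability $p_{0\to0}=|\braket{0|\psi}|^2$ at the end of the ramp can be found without any condition on $\theta$.

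\begin{theorem}\label{surv}
Fix $\mu>0$. As $h_x\to0$,
\begin{equation}
p_{0\to0}=\exp\Big[-N\frac{\pi}{n}c_n^2\tau_Qh_x^{2n}\Big]+o(1),
\end{equation}
uniformly over all $N\ge N_0$ and $\tau_Q\ge h_x^{-\alpha}$ with $Nx_n\le\mu$.
\end{theorem}

For a fixed ring this covers every fixed value of $x_n$, however large. At low density it covers rings as long as $\mu/x_n$. It extends the $n=1$ formula of Ref.~\cite{Sinha} to every $n$ and to the full Hamiltonian. As there, the exponent comes from the Brundobler-Elser formula~\cite{BE,Shytov,Dobrescu}. The new step is to show that the crossings with interacting many-bubble states, which are spread over a range of fields that can be much wider than the LZ window, do not change the answer.

\textbf{Conclusion and outlook.--}
We have obtained the nucleation amplitudes for all bubble sizes and proved the LZ law for the full chain. The closed form also connects quantized nucleation with semiclassical decay. Consecutive resonances are a time $2\tau_Q/n^2$ apart at large $n$, so Stirling's formula gives a mean rate per site
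\begin{equation}
\frac{n^2x_n}{2\tau_Q}\simeq\frac{h_z}{\pi}\Big(\frac{e^2h_x}{4}\Big)^{4/h_z},\qquad h_z=\frac2n .
\end{equation}
The exponential is the small-$h_x$ form of Rutkevich's~\cite{Rutkevich}. The prefactor is Voloshin's universal value~\cite{Voloshin}, the energy density difference $2h_z$ divided by $2\pi$. It is smaller by a factor $9/\pi^2$ than the lattice value $\pi h_z/9$ of Ref.~\cite{Rutkevich}. This comparison takes $h_x\to0$ before $n\to\infty$, and is not a theorem about the decay rate at fixed $h_x$.

Our results are asymptotic at fixed $n$, and we have not evaluated the constants in the error terms. For $n\ge3$ the bubble density of the infinite chain remains open when $\tau_Q\gtrsim h_x^{-(n+2)}$. In higher dimensions one must also control the resonant growth of existing bubbles~\cite{Humar}.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
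\renewcommand{\theHequation}{S\arabic{equation}}

\begin{center}
\textbf{\large Supplementary material}
\end{center}

The initial ground state is unique and positive by the Perron-Frobenius theorem, so the state is translation invariant at all times. Expectation values refer to the dressed state $\psi'$ unless stated otherwise. We write $x=x_n$, which is of order $\tau\ep^{2n}$.

\subsection{Local operators in a dilute state}

\begin{lemma}\label{dilute}
Let $O$ have strength $v$ and $\braket{0|O|0}=0$. In any normalized state $\phi$,
\begin{equation}
|\av O|\le Cv\sqrt{N\av M},\qquad \|O\phi\|\le Cv\sqrt{N\av{M+1}} .
\end{equation}
If $O\ket0=O^\dagger\ket0=0$, then $|\av O|\le Cv\av M$.
\end{lemma}

\emph{Proof.} Write $O=\sum o_{XX'}\sigma^+_X\sigma^-_{X'}$, where $\sigma_X^\pm=\prod_{j\in X}\sigma_j^\pm$. The coefficients are $O(v)$, the sets $X\cup X'$ have bounded diameter, and there is no constant term. We have $\|\sigma^-_X\phi\|\le\|\sigma^-_j\phi\|$ for $j\in X$, and $\sum_j\|\sigma_j^-\phi\|^2=\av M$.

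The first bound follows from $|\av{\sigma^+_X\sigma^-_{X'}}|\le\|\sigma_X^-\phi\|\,\|\sigma_{X'}^-\phi\|$ and the Cauchy-Schwarz inequality. If $O$ annihilates $\ket0$ from both sides, then $X$ and $X'$ are both nonempty in every term, which gives the last bound.

For the second bound, the terms with $X'\ne\emptyset$ contribute at most $Cv\sum_j\|\sigma_j^-\phi\|\le Cv\sqrt{N\av M}$. The sum $O_+$ of the other terms satisfies $\|O_+\phi\|^2=\|O_+^\dagger\phi\|^2+\av{[O_+^\dagger,O_+]}\le Cv^2N\av{M+1}$. \hfill$\square$

In particular, a Hermitian operator of type $(0,0)$ and strength $v$ that annihilates $\ket0$ has norm $O(vM)$ on each eigenspace of $M$.

\subsection{Effective Hamiltonian along the whole ramp}

Here we prove Lemma~\ref{nf}.

\emph{Linked operators.} Let $\mathcal A_k$ be the space of translation invariant sums of terms $\sigma^x_{j_1}\cdots\sigma^x_{j_k}\Phi$. The sites $j_i$ may repeat and must fill an interval. The operator $\Phi$ is diagonal and is supported on that interval and its two neighbors.

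Two such terms commute unless their intervals overlap or are adjacent. Hence $[\mathcal A_k,\mathcal A_l]\subset\mathcal A_{k+l}$. The changes of $B$ and $M$ caused by a term depend only on the spins in its interval and on the two neighbors. Each $Q\in\mathcal A_k$ thus splits into parts $Q^{bm}\in\mathcal A_k$ of type $(b,m)$, with $|b|,|m|\le k$ and $m\equiv k\pmod2$. They satisfy
\begin{equation}
[E,Q^{bm}]=(4b-2hm)\,Q^{bm}.
\end{equation}

\emph{Construction.} Choose a constant $K\ge20n$ with $\alpha K\ge20n$. Take $\delta$ smaller than one third of the least distance between distinct ratios $2b/m$ with $|b|,|m|\le K$. Require also that $h_z^{\rm fin}+\delta<2/(n-1)$ and that the switch-off starts after $h=2/n+\delta$. Let $\chi$ be smooth, equal to $1$ on $[-\frac12,\frac12]$, and supported in $(-1,1)$. Set
\begin{equation}
\chi_{bm}=\chi\Big(\frac{h-2b/m}{\delta}\Big)\quad(m\ne0),\qquad \chi_{00}=1,\qquad\chi_{b0}=0\quad(b\ne0).
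\end{equation}
We take $S=\sum\ep^k\tau^{-l}S_{kl}(t/\tau)$, summed over $k\ge1$, $l\ge0$ and $k+l\le K$, with $S_{kl}\in\mathcal A_k$. The dressed state evolves with
\begin{equation}
H'=e^{\ad S}H+i\sum_{p\ge0}\frac{(\ad S)^p}{(p+1)!}\,\dot S .
\label{series}
\end{equation}
The coefficient of $\ep^k\tau^{-l}$ is $[S_{kl},E]+Q_{kl}$, where $Q_{kl}\in\mathcal A_k$ is Hermitian and involves only coefficients of $S$ of lower total degree. Define recursively
\begin{equation}
S_{kl}=\sum_{(b,m)\ne(0,0)}\frac{1-\chi_{bm}}{4b-2hm}\,Q^{bm}_{kl}.
\end{equation}
This is smooth and anti-Hermitian, and it reduces the coefficient to $\sum\chi_{bm}Q^{bm}_{kl}$. By induction, $S$ is constant near the initial time and zero near the final time.

The $p$-fold commutator of $S$ with a local term of unit norm has range $O(p)$ and norm at most $p!\,(C\ep)^p$. The series \eqref{series} therefore converges geometrically. Its terms of total degree above $K$ form $R$, whose strength is $\max(\ep,1/\tau)^K\le\ep^{20n}$. After subtracting a multiple of the identity, $H'=E+V+R$, where $V$ has strength $\ep$ and $\braket{0|V|0}=0$. We take $N_0$ much larger than $K$.

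\emph{Proof of (b).} Let $D$ be the part of $V$ of type $(0,0)$. Its order $k$ is even, so its strength is $\ep^2$. For $\delta\le h\le h_z^{\rm fin}$, every other term of $V$ has $0<2b/m<2/(n-1)$. Up to taking adjoints, $b\ge1$ and $m>b(n-1)$.

If $b=1$, then $m\ge n$, the order is at least $m$, and the term is present only for $|h-2/m|<\delta$. These terms form $G^\dagger$ when $m\le2n$, and belong to $Y$ otherwise.

If $b\ge2$, then $m\ge2n-1$. Order $k=m$ would mean flipping an interval of down spins once each, which creates at most one bubble. Hence $k\ge m+2\ge2n+1$, and the term belongs to $Y$.

\emph{Proof of (a).} For $h\le\delta$, every term of $V$ has type $(0,0)$ or $2b/m\le0$. A local term that changes $\ket0$ has $b,m\ge1$. Thus $(E+V)\ket0=0$ during this part of the ramp, which includes the transition at $h=0$.

Initially $\psi'$ is the ground state of $H'$. Comparison with $\ket0$ gives $\av{E+V}\le2\|R\|$. On the other hand $E\ge2|h_z^{\rm in}|M$, and $|\av V|\le C\ep\av M$ by Lemma~\ref{dilute}. So initially $\av M/N=O(\ep^{20n})$.

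We now use the Lieb-Robinson bound~\cite{LR,NSY}. Under a time dependent Hamiltonian of bounded range and strength, a one-site operator evolved for a time $t$ differs by $O(e^{Ct-\ell})$ in norm from an operator supported within distance $\ell$. Apply this to $\sigma_j^+\sigma_j^-$, evolved with $E+V$ for a time $O(\tau)$. The evolved operator has zero expectation in $\ket0$. Up to $O(e^{-\tau})$, it is supported on $O(\tau)$ sites. On these sites the initial state contains an up spin with probability $O(\tau\ep^{20n})$. By Duhamel's formula and the same bound, restoring $R$ changes the expectation by $O(\tau^2\ep^{20n})$. With Eq.~\eqref{standing},
\begin{equation}
\av M/N\le C\big(\sqrt{\tau\ep^{20n}}+\tau^2\ep^{20n}+e^{-\tau}\big)\le C\ep^{8n}.
\end{equation}
This proves Lemma~\ref{nf}. \hfill$\square$

\begin{lemma}\label{hop}
The terms of $D$ of order $k<2m$ act diagonally on a configuration consisting of one $m$-bubble.
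\end{lemma}

\emph{Proof.} An off-diagonal term of type $(0,0)$ must shift the bubble by some distance $r\ge1$. If $r\ge m$, it changes $2m$ spins. If $r<m$, it changes $2r$ spins. The $m-r$ spins between them belong to the interval of the term, so each is flipped at least twice. In both cases $k\ge2m$. \hfill$\square$

\subsection{Landau-Zener calculation in the many-body state}

Here and in the next section we prove Theorem~\ref{main}.

\emph{Equations of motion.} Put $\rho=\av M/N+\ep^{8n}$. The offset is negligible compared with $\eta x$. It allows us to absorb the contributions of $R$ into those of $Y$. In the zone $J_m$ define
\begin{equation}
G_1=[G,E+D]-\Delta G,\qquad z=\av G/N,\qquad z_1=\av{G_1}/N,\qquad\Lambda=\av{[G,G^\dagger]}/N .
\end{equation}
Since $[G,E]=(4-2mh)G$, the operator $G_1$ has strength $\ep^{m+2}$. It lowers $M$, so $G_1\ket0=0$. Equation~\eqref{Dg} gives $G_1^\dagger\ket0=0$. The Hermitian operator $[G,G^\dagger]-N|g|^2$ also annihilates $\ket0$. Lemma~\ref{dilute} yields
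\begin{equation}
|z|\le C\ep^m\sqrt\rho,\qquad|z_1|\le C\ep^{m+2}\rho,\qquad\Lambda=|g|^2+O(\ep^{2m}\rho)\in\mathbb R .
\label{apriori}
\end{equation}
The Heisenberg equations, together with Lemma~\ref{dilute} and $\ep^{2n+1}\le C/\tau$, give
\begin{align}
\dot\rho&=-2m\im z+O(\ep^{2n+1}\sqrt\rho),\label{e1}\\
i\dot z&=\Delta z+\Lambda+z_1+O(\ep^m\sqrt\rho/\tau),\label{e2}\\
i\dot z_1&=\Delta z_1+\ep^{m+2}\,O\big(\ep^2\rho+\ep^m\sqrt\rho+\sqrt\rho/\tau\big).\label{e3}
\end{align}
In Eq.~\eqref{e2} we used that $\dot G$ and $[G,Y]$ have no part of type $(0,0)$. In Eq.~\eqref{e3} we used that $[G_1,E+D]-\Delta G_1$ has strength $\ep^{m+4}$ and annihilates $\ket0$ from both sides, and that every commutator with $G_1$ has zero vacuum expectation. Outside the zones, Eq.~\eqref{e1} holds with $z=0$.

The detuning obeys $\dot\Delta=-(2m/\tau)[1+O(\ep^2)]$ and $\ddot\Delta=O(\ep^2/\tau^2)$. Thus $|\Delta|$ is comparable to $|t-t_m|/\tau$. For a parameter $1\le s\le\tau^{1/10}$, we divide $J_m$ into a \emph{core}, $|t-t_m|\le s\sqrt\tau$, and two \emph{wings}.

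\emph{Wings.} Let $[t',t'']$ lie in one wing, and let $\bar\rho$ be the maximum of $\rho$ on it. Solve Eq.~\eqref{e2} for the term $\Delta z$. The real quantity $\Lambda$ drops out of the imaginary part:
\begin{equation}
\im z=\im\frac{i\dot z-z_1}{\Delta}+O\Big(\frac{\ep^m\sqrt\rho}{\tau|\Delta|}\Big).
\end{equation}
Put $L=\ep^m\sqrt{\tau\bar\rho}/s$. Integration by parts and the monotonicity of $\Delta$ give $\int\dot z/\Delta\,dt=O(L)$. The last term integrates to $O(\ep^m\sqrt{\bar\rho}\ln\tau)=O(L)$.

It remains to integrate $z_1/\Delta$. Where $|\Delta|\le\ep^2$, we have $\int dt/|\Delta|\le C\tau\ln(2+\tau\ep^4)$. By Eq.~\eqref{apriori}, this region contributes $O(\theta\bar\rho)$. Where $|\Delta|\ge\ep^2$, we solve Eq.~\eqref{e3} for the term $\Delta z_1$ and integrate by parts again. In this region $\Delta^{-2}\le C\tau$ and $\int dt/\Delta^2\le C\tau\min(\ep^{-2},\sqrt\tau/s)$, so the contribution is at most
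\begin{equation}
C\tau\ep^{m+2}\bar\rho+C\tau\ep^{m+2}\min(\ep^{-2},\sqrt\tau/s)\big(\ep^2\bar\rho+\ep^m\sqrt{\bar\rho}+\sqrt{\bar\rho}/\tau\big)\le C(\theta\bar\rho+L).
\end{equation}
Inserting these bounds in Eq.~\eqref{e1},
\begin{equation}
|\rho(t'')-\rho(t')|\le C\theta\bar\rho+C\big(\ep^{m-n}/s+\ep\big)\sqrt{x\bar\rho}.
\label{wing}
\end{equation}
For small $\theta$, applying this up to the time of the maximum gives
\begin{equation}
\sqrt{\bar\rho}\le C\sqrt{\rho(t')}+C\big(\ep^{m-n}/s+\ep\big)\sqrt x .
\label{wing2}
\end{equation}

\emph{A priori bounds.} Take $s=1$. By Eqs.~\eqref{apriori} and \eqref{e1}, $\sqrt\rho$ grows by $O(\ep^{m-n}\sqrt x)$ in a core and by $O(\ep\sqrt x)$ between zones. Start from Lemma~\ref{nf}(a) and pass through $J_{2n},\dots,J_n$, using Eq.~\eqref{wing2} in the wings. We find
\begin{equation}
\rho=O(\ep^2x)\ \text{ until $J_n$ is entered},\qquad\rho=O(x)\ \text{ at all times}.
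\label{rough}
\end{equation}
Now divide $J_n$ again, with $s=1/\eta$, and put $t_\pm=t_n\pm\sqrt\tau/\eta$. Equations \eqref{wing}--\eqref{rough} give
\begin{equation}
\rho(t)=O(\eta^2x)\quad(t\le t_-),\qquad\rho(t)=\rho(t_+)+O(\eta x)\quad(t\ge t_+).
\label{outside}
\end{equation}

\emph{Core.} Let $g_0=|g(t_n)|$, so that $g_0=c_n\ep^n[1+O(\eta)]$ by Eq.~\eqref{gn}. On $[t_-,t_+]$, Eq.~\eqref{e2} reads $i\dot z=\Delta z+g_0^2+r$, where
\begin{equation}
|r|\le C\ep^{2n}\Big(\frac{1}{\eta\sqrt\tau}+x+\theta\Big)\le C\ep^{2n}\eta^2 .
\end{equation}
With $\varphi(t)=\int_{t_n}^t\Delta\,dt'$ and $I(t)=\int_{t_-}^te^{i\varphi}dt'$, the solution is
\begin{equation}
z=e^{-i\varphi}\left(-ig_0^2I+\xi\right),\qquad
\xi(t)=z(t_-)e^{i\varphi(t_-)}-i\int_{t_-}^tre^{i\varphi}dt' .
\label{zsol}
\end{equation}
The supremum and the total variation of $\xi$ are both $O(\ep^{2n}\sqrt\tau\,\eta)$. Since $|\ddot\varphi|\ge1/\tau$, van der Corput's lemma bounds the integral of $e^{-i\varphi}$ over any subinterval by $C\sqrt\tau$. Integration by parts then gives $\int e^{-i\varphi}\xi\,dt=O(\eta x)$. The first term of Eq.~\eqref{zsol} contributes $ng_0^2\,d|I|^2/dt$ to $\dot\rho$. Hence $\rho=ng_0^2|I|^2+O(\eta x)$.

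In terms of $u=\sqrt{n/\tau}\,(t-t_n)$, the phase in the core is $\varphi=-(1+c)u^2+O(\eta^2)$, with a constant $c=O(\ep^2)$. Dropping the phase error, rescaling to remove $c$, and extending the lower limit to $-\infty$ each change $I$ by $O(\eta\sqrt\tau)$. Therefore
\begin{equation}
g_0^2|I|^2=x\,[F(u)+O(\eta)],\qquad\rho=nx\,[F(u)+O(\eta)].
\label{core}
\end{equation}
By Eq.~\eqref{outside}, $\rho=nx[1+O(\eta)]$ at all later times.

\subsection{The observables}

\emph{Magnetization and kinks.} From the entry into $J_n$ onward, $M-nB$ commutes with $E$, $D$ and $G$. At the entry its density is $O(\ep^2x)$, because $0\le B\le M$. Afterwards it changes at a rate $O(\ep^{2n+1}\sqrt\rho)$. Thus
\begin{equation}
\av B/N=\rho/n+O(\ep x).
\label{Bdens}
\end{equation}
At the final time $\psi'=\psi$, which proves (i).

\emph{Size at birth.} Let $\lambda'_n=\av{T_j^\dagger T_j}$ and $\beta=\av{T_j}$ in the dressed state, and let $T=\sum_jT_j$. Then
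\begin{equation}
|\beta|^2\le\lambda_n'\le\av B/N .
\label{sandwich}
\end{equation}
A linked term of order $n$ and type $(1,n)$ flips $n$ adjacent down spins whose two neighbors are down. The order-$n$ part of $G$ is therefore a multiple of $T$. It follows that $G+\bar gT$ has strength $\ep^{n+2}$. By Eq.~\eqref{Dg} it annihilates $\ket0$ from both sides, so $z=-\bar g\beta+O(\ep^{n+2}\rho)$.

In the core, Eq.~\eqref{zsol} now gives $|\beta|=g_0|I|+O(\eta\sqrt x)$. By Eqs.~\eqref{core} and \eqref{Bdens}, both sides of Eq.~\eqref{sandwich} equal $x[F(u)+O(\eta)]$. Before the core, both $\lambda_n'/x$ and $F(u)$ are $O(\eta^2)$.

To return to the physical state, put $\Pi=T_j^\dagger T_j$. Then $\sqrt{\lambda_n}=\|e^S\Pi e^{-S}\psi'\|$. Write $e^S\Pi e^{-S}=\Pi+\sum_{p\ge1}A_p$, with $A_p=(\ad S)^p\Pi/p!$. The operator $A_p$ has norm at most $(C\ep)^p$ and acts on $O(p)$ sites. Splitting $\psi'$ according to whether those sites are all down gives
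\begin{equation}
\|A_p\psi'\|\le\|A_p\ket0\|+(C\ep)^p\sqrt{Cp\rho}.
\end{equation}
The projector $\Pi$ requires $n$ up spins, and each power of $\ep$ supplies at most one flip. Hence $\sum_p\|A_p\ket0\|=O(\ep^n)$. We conclude that $|\sqrt{\lambda_n}-\sqrt{\lambda_n'}|\le C(\ep^n+\ep\sqrt x)\le C\eta\sqrt x$, which proves (ii).

\emph{Size at the end.} For $n=1$, part (iii) follows from (i) and $\av{2B-M}\le N\lambda_1\le\av B$.

For $n\ge2$, keep the definitions \eqref{Dg} with $m=n$ until the end of the ramp. The operator $[T,E+D]-\Delta T$ has strength $\ep^2$. Both it and $[T,T^\dagger]-N$ annihilate $\ket0$ from both sides. The commutators of $T$ with $G+\bar gT$, with its adjoint, and with $Y$ have strength $\ep^{n+2}$ and zero vacuum expectation. Since $\ep^n\le C\sqrt x$, Lemma~\ref{dilute} gives
\begin{equation}
i\dot\beta=\Delta\beta-g+O(\ep^2x).
\end{equation}
Integration by parts shows that $\int_{t_+}^tge^{i\varphi}dt'=O(\eta\sqrt x)$. So $|\beta|$ changes by $O(\eta\sqrt x+\tau\ep^2x)$ after $t_+$, and Eq.~\eqref{sandwich} gives (iii). \hfill$\square$

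\subsection{Survival probability at arbitrary density}

Here we prove Theorem~\ref{surv}. We use the Brundobler-Elser formula~\cite{BE}, derived in Refs.~\cite{Shytov,Dobrescu}. Let $A+tA'$ be a finite Hermitian matrix, with $A'$ diagonal and $A'_{00}>A'_{kk}$ for all $k\ne0$. Then the probability to remain in the state $0$ from $t=-\infty$ to $t=+\infty$ is
\begin{equation}
\exp\Big[-2\pi\sum_{k\ne0}\frac{|A_{k0}|^2}{A'_{00}-A'_{kk}}\Big].
\label{BEf}
\end{equation}

Constants may now depend on $\mu$. The core parameter $s$ is held fixed, and $o(1)$ refers to $\ep\to0$, uniformly in the allowed $N$ and $\tau$. Put $\nu=\tau^{-1/2}$. The hypothesis $Nx\le\mu$ gives $\sqrt N\ep^n\le C\nu$. By Lemma~\ref{dilute}, on states with bounded $M$ the operators $G$ and $G^\dagger$ are $O(\ep^{m-n}\nu)$ in $J_m$, while $Y+R=O(\ep/\tau)$.

Let $a_0=\braket{0|\psi'}$ and $P=|a_0|^2$. By Lemma~\ref{nf}(a), $1-P\le\av M=o(1)$ at $t=\delta\tau$. Outside the zones $P$ changes by $O(\ep)$. In the cores with $m>n$ it changes by $O(s\ep)$.

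\emph{Wings.} We claim that $P$ changes by $O(s^{-1/2})+o(1)$ in each wing of $J_m$.

Let $a_1=\braket{1|\psi'}$, $\kappa=\sqrt Ng$ and $\ket d=G^\dagger\ket1$. Let $H_2$ be the restriction of $E+D$ to the translation invariant states with $(B,M)=(2,2m)$, and let $\phi$ be the component of $\psi'$ in this space. The Schr\"odinger equation gives
\begin{equation}
i\dot a_0=-\bar\kappa a_1+O(\ep/\tau),\qquad
i\dot a_1=\Delta a_1-\kappa a_0+\braket{d|\phi}+O(\ep/\tau),\qquad
i\dot\phi=H_2\phi+O(\nu).
\end{equation}
For $Z=\bar\kappa\bar a_0a_1$ and $\tilde\phi=\bar a_0\phi$ we obtain $\dot P=-2\im Z+O(\ep/\tau)$, $i\partial_t\tilde\phi=H_2\tilde\phi+O(\nu)$, and
\begin{equation}
i\dot Z=\Delta Z+|\kappa|^2\left(|a_1|^2-|a_0|^2\right)+\bar\kappa\braket{d|\tilde\phi}+O(\nu/\tau).
\end{equation}
We solve for the term $\Delta Z$ as before. The real term drops out of $\im Z$. The term $\dot Z/\Delta$ integrates to $O(1/s)$, and the error term to $O(\nu\ln\tau)=o(1)$. What remains is $\int\bar\kappa\braket{d|\tilde\phi}\,dt/\Delta$.

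Let $W=(H_2-i\nu)^{-1}$, so that $\tilde\phi=W^\dagger[i\partial_t\tilde\phi+O(\nu)]$. Insert this and integrate by parts. We use $\|Wd\|\le C$, $\|W\dot d\|\le C/\tau$ and $\|\dot Wd\|=\|W\dot H_2Wd\|\le C\nu\|Wd\|$. The result is
\begin{equation}
\Big|\int\frac{\bar\kappa}{\Delta}\braket{d|\tilde\phi}dt\Big|\le\frac Cs+o(1)+C\int\frac{\nu^2}{|\Delta|}\|Wd\|\,dt .
\label{res}
\end{equation}
Split $d=d_{\rm far}+d_{\rm near}$, according to whether the two bubbles are more than $2K+4$ sites apart.

In $d_{\rm far}$ both bubbles have size $m$, and no term of $D$ touches both. Lemma~\ref{hop}, with the remark after Lemma~\ref{dilute} for the higher orders, gives $\|(H_2-2\Delta)d_{\rm far}\|\le C\ep^{2m}\nu\le C\nu^2$. Hence $\|Wd_{\rm far}\|\le C\nu/|\Delta|$. This contributes $O(1/s)$ to Eq.~\eqref{res}.

The vector $d_{\rm near}$ has $O(N)$ components in the spin basis, each of size $O(\ep^m/\sqrt N)$. So $\|d_{\rm near}\|^2\le C\ep^{2m}\le C\nu^2/N$. The matrix $H_2$ has dimension $O(N)$. Its ordered eigenvalues $\omega_k(t)$ all decrease at a rate of at least $1/\tau$, since $\dot H_2=-4m/\tau+O(\ep^2/\tau)$ in norm. Therefore
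\begin{equation}
\int\|Wd_{\rm near}\|^2dt\le\frac{C\nu^2}{N}\sum_k\int\frac{dt}{\omega_k^2+\nu^2}\le C\nu\tau .
\end{equation}
The factors of $N$ have canceled. Since $\int\nu^4\Delta^{-2}dt\le C\nu/s$, the Cauchy-Schwarz inequality bounds the contribution to Eq.~\eqref{res} by $Cs^{-1/2}$. This proves the claim.

\emph{Core of $J_n$.} Consider the exactly linear model
\begin{equation}
H_{\rm lin}(t)=E(t)+D(t_n)+G(t_n)+G^\dagger(t_n),\qquad E(t)=4B-2Mt/\tau,\quad t\in\mathbb R.
\end{equation}
The state $\ket0$ has the unique largest slope, and it couples only to states with $M=n$. By Eq.~\eqref{BEf}, its survival probability is
\begin{equation}
\exp(-\pi N\tau g_0^2/n)=e^{-Nx}+o(1).
\end{equation}
The wing estimate applies to $H_{\rm lin}$ on infinite wings, with error $O(s^{-1/2})$. Indeed, the $o(1)$ terms came only from $Y$, $R$ and $\dot G$, which are now absent. At the start of the core, both $\psi'$ and the scattering solution of $H_{\rm lin}$ are thus within $O(s^{-1/4})+o(1)$ of $\ket0$, up to a phase.

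It remains to compare the two evolutions of $\ket0$ across the core. Under $H_{\rm lin}$, Lemma~\ref{dilute} gives
\begin{equation}
\Big|\frac{d}{dt}\av{(M+1)^2}\Big|\le C\nu\av{(M+1)^2}.
\end{equation}
The core lasts for a time $2s/\nu$, so this moment stays below a constant $C_s$. By the same lemma, $H'-H_{\rm lin}$ applied to this solution has norm at most $C_s(\ep^2\nu+\nu^2+\ep/\tau)$. The integral of this bound over the core is $o(1)$. By Duhamel's formula the two evolutions of $\ket0$ agree up to $o(1)$.

Adding the final wing and the rest of the ramp, we obtain $p_{0\to0}=e^{-Nx}+O(s^{-1/4})+o(1)$. Letting first $\ep\to0$ and then $s\to\infty$ proves Theorem~\ref{surv}. \hfill$\square$

\end{document}
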